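\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}

\title[Dimension functions and approximate interpolation]
{Dimension functions on a $C^*$-algebra and approximate interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 46L80, 46A55}
\keywords{dimension function, Cuntz semigroup, Riesz interpolation, Choquet simplex}

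\begin{document}
\begin{abstract}
We give a short proof of the recent theorem that the normalized dimension
functions on a unital $C^*$-algebra, if there are any, form a Choquet
simplex. We deduce it from the fact that every Cuntz semigroup has Riesz
interpolation up to an arbitrarily small multiplicative error. The
interpolating element is a bidiagonal matrix whose two entries are supplied
by Baire's theorem. Along the way we recover the hereditariness of $W(A)$
in $\Cu(A)$.
\end{abstract}
\maketitle

\section{Introduction}
A dimension function is an analogue of matrix rank for a $C^*$-algebra $A$:
it is an additive, order-preserving map from the Cuntz semigroup $W(A)$ to
$[0,\infty)$. The notion is due to Cuntz \cite{Cuntz}. When $A$ is unital,
the dimension functions taking the value $1$ at the unit form a compact
convex set $\DF(A)$. Blackadar and Handelman \cite{BH} showed that the lower
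semicontinuous ones correspond to quasitraces, and conjectured that the whole
of $\DF(A)$ is a Choquet simplex.

The conjecture was first confirmed for classes of algebras in which Riesz
interpolation could be established. Perera \cite{Perera} treated real rank
zero together with stable rank one. Brown, Perera and Toms \cite{BPT} treated,
among others, simple exact finite $\mathcal Z$-stable algebras. Antoine, Bosa,
Perera and Petzka \cite{ABPP} treated certain continuous fields, and Antoine,
Perera, Robert and Thiel \cite{APRT} all algebras of stable rank one.

The general case was recently proved by Liu and Zhang \cite{LZ} along a
different route. They show that the Sylvester rank functions on any unital
ring form a simplex, using Birkhoff's theory of valuations on the lattices of
positive primitive formulas. They then identify $\DF(A)$ with a closed face
of that simplex, by means of an exact factorization theorem for Cuntz
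comparison. A proof also appears in Ma \cite[Section~7]{Ma}, following earlier
work cited there. It too passes through the simplex of Sylvester rank
functions, which it combines with an argument on Hilbert modules. We show that
the older route through interpolation works for every algebra, and that it
gives a much shorter proof.

\begin{maintheorem}[\cite{LZ,Ma}]\label{thm:simplex}
Let $A$ be a unital $C^*$-algebra. If $\DF(A)$ is nonempty, then it is a
Choquet simplex.
\end{maintheorem}

The first step of our argument also reproves the following theorem of Liu and
Zhang, with the same bound on the matrix size. It settles
\cite[Question~4.4.3]{BRTTW}.

\begin{maintheorem}[{\cite[Corollary~3.3]{LZ}}]\label{thm:hereditary}
Let $A$ be a $C^*$-algebra. If $a\in(A\otimes\mathcal K)_+$ is Cuntz
subequivalent to an element of $M_q(A)_+$, then $a$ is Cuntz equivalent to an
element of $M_{2q}(A)_+$. In particular, $W(A)$ is hereditary in $\Cu(A)$.
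\end{maintheorem}

Theorem~\ref{thm:simplex} will be deduced from the next statement, which
appears to be new. We write $x_1,x_2\leq y_1,y_2$ when $x_i\leq y_j$ for all
$i,j\in\{1,2\}$.

\begin{maintheorem}\label{thm:interpolation}
Let $A$ be a $C^*$-algebra and let $x_1,x_2\leq y_1,y_2$ in $W(A)$. For every
$n\geq1$ there is $z\in W(A)$ such that
\[
 n^2x_1,\ n^2x_2\ \leq\ z\ \leq\ (n+1)^2y_1,\ (n+1)^2y_2 .
\]
\end{maintheorem}

To prove it, write $y_j=[b_j]$ and consider matrices with entries in
$\overline{b_1Ab_2}$. For these the upper bounds hold automatically. Baire's
theorem gives such matrices $T_1$ and $T_2$ of classes $nx_1$ and $nx_2$, and
$z$ is the class of the block matrix with $T_1$ on the diagonal and $T_2$ just
below it. Dimension functions do not detect the error as $n\to\infty$, so the
classical theorem on states of interpolation groups applies. No rank functions
on rings, lattices of formulas or faces are needed. On the other hand, our
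method relies on adjoints and completeness, and it does not recover the
theorem of \cite{LZ} on arbitrary rings.

Several ingredients have precedents. The idea of fitting $n$ copies of an
element into $n+1$ copies of a larger one is taken from
\cite[Proposition~3.2]{LZ}, the closest antecedent of our
Proposition~\ref{prop:realize}. We need only a Cuntz equivalence where Liu and
Zhang construct an exact factorization, and this lets a category argument
replace their construction with unitaries. Reaching invertible elements through
nilpotent ones is a device of R{\o}rdam \cite{Rordam1}, which Robert
\cite{Robert} applied to Cuntz comparison. We recall the use of
$\overline{b_1Ab_2}$ to detect common lower bounds from work surrounding
\cite{APRT}, and do not claim it. The bidiagonal matrix is Kronecker's singular
pencil \cite[Chapter~XII]{Gantmacher}.

Section~\ref{sec:prelim} fixes notation and states the results we quote.
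Section~\ref{sec:realize} contains the category argument and the proof of
Theorem~\ref{thm:hereditary}. Theorem~\ref{thm:interpolation} is proved in
Section~\ref{sec:interpolation}, and Theorem~\ref{thm:simplex} in
Section~\ref{sec:simplex}.

\section{Preliminaries}\label{sec:prelim}
Until Section~\ref{sec:simplex}, $A$ is an arbitrary $C^*$-algebra. We let
$\widetilde A$ be its minimal unitization and $M_{p,q}(A)$ the space of
$p\times q$ matrices over $A$. For $b\in A_+$ we put $\Her(b)=\overline{bAb}$.

\begin{definition}[\cite{Cuntz,CEI}]\label{def:cuntz}
For $a\in M_p(A)_+$ and $b\in M_q(A)_+$, write $a\precsim b$ if
$t_k^*bt_k\to a$ for some sequence $(t_k)$ in $M_{q,p}(A)$, and $a\sim b$ if
also $b\precsim a$. The equivalence classes $[a]$ form the \emph{Cuntz
semigroup} $W(A)$, which is ordered by $\precsim$ and has addition
$[a]+[b]=[a\oplus b]$. One has $W(M_p(A))=W(A)$, and $W(A)$ is an ordered
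submonoid of $\Cu(A)=W(A\otimes\mathcal K)$. To call it \emph{hereditary} means
that it contains every element of $\Cu(A)$ lying below one of its elements.
\end{definition}

We use the following standard facts; see \cite[Section~2]{Rordam2} and
\cite[Lemma~2.2]{KR}.

\begin{proposition}\label{prop:basic}
Let $a$ and $b$ be positive matrices over $A$.
\begin{enumerate}
\item We have $a\sim a^2$, and $a\leq b$ implies $a\precsim b$. Also
$s^*bs\precsim b$ for every matrix $s$ over $\widetilde A$ of suitable size.
\item If $a$ is a limit of positive matrices $a_k\precsim b$, then
$a\precsim b$.
\item If $a\precsim b$ and $\eps>0$, then $(a-\eps)_+=r^*br$ for some matrix
$r$ over $A$.
\end{enumerate}
\end{proposition}

For a rectangular matrix $x$ over $A$ we set $[x]=[x^*x]$. By (1), this agrees
with the earlier notation when $x$ is positive. The order then takes the
following familiar form.

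\begin{lemma}\label{lem:order}
For rectangular matrices $x,y$ over $A$, we have $[x]\leq[y]$ if and only if
$x$ is a limit of products $rys$, where $r$ and $s$ are matrices over
$\widetilde A$.
\end{lemma}

\begin{proof}
Since $(rys)^*(rys)\leq\|r\|^2s^*y^*ys\precsim y^*y$, the condition is
sufficient by Proposition~\ref{prop:basic}(1) and~(2). Conversely, if
$t_k^*y^*yt_k\to x^*x$, then
\[
 x=\lim_{\eps\to0}x(x^*x+\eps)^{-1}x^*x
  =\lim_{\eps\to0}\lim_{k\to\infty}
    \bigl(x(x^*x+\eps)^{-1}t_k^*y^*\bigr)\,y\,t_k. \qedhere
\]
\end{proof}

In particular, multiplication by invertible matrices does not change the class
of a matrix, and a limit of matrices of class at most $[y]$ has class at most
$[y]$. We use both consequences freely.

\begin{definition}[\cite{Cuntz,BH}]\label{def:df}
For unital $A$, the space $\DF(A)$ of \emph{normalized dimension functions}
consists of the additive, order-preserving maps $d\colon W(A)\to[0,\infty)$
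with $d([1_A])=1$. It carries the topology of pointwise convergence. Lower
semicontinuity is not assumed.
\end{definition}

Let $G$ be a partially ordered abelian group. An element $u\geq0$ is an
\emph{order unit} if each element of $G$ lies below a multiple of $u$. A
\emph{state} is then a positive homomorphism $G\to\mathbb R$ sending $u$ to
$1$. The group has \emph{interpolation} if, whenever $v_1,v_2\leq w_1,w_2$,
some $v\in G$ satisfies $v_1,v_2\leq v\leq w_1,w_2$.

\begin{theorem}[{\cite[Theorem~10.17]{Goodearl}}]\label{thm:goodearl}
The states of a nonzero partially ordered abelian group with an order unit and
with interpolation form a Choquet simplex in the topology of pointwise
convergence.
\end{theorem}

\section{A realization of common lower bounds}\label{sec:realize}
Fix $b_1,b_2\in A_+$ and $n\geq1$, and put
\[
 B_j=\Her(b_j),\qquad E=\overline{b_1Ab_2}.
\]
Then $B_1E\subseteq E$ and $EB_2\subseteq E$, and
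$b_1^{1/m}wb_2^{1/m}\to w$ for every $w\in E$. A matrix $T\in M_{p,q}(E)$ is a
limit of matrices $b_1^{\oplus p}Xb_2^{\oplus q}$, so Lemma~\ref{lem:order}
gives
\begin{equation}\label{eq:upper}
 [T]\leq p[b_1],\qquad [T]\leq q[b_2].
\end{equation}

\begin{lemma}\label{lem:cutdown}
Let $a\in A_+$ satisfy $a\precsim b_1$ and $a\precsim b_2$, and let $\eps>0$.
Then $[w]=[(a-\eps)_+]$ for some $w\in E$.
\end{lemma}

\begin{proof}
Put $c=(a-\eps)_+$. As $a\precsim b_j^2$, Proposition~\ref{prop:basic}(3) gives
$v_j\in b_jA$ with $v_j^*v_j=c$. The element $w=v_1v_2^*$ lies in $E$ and
satisfies $v_1^*wv_2=c^2$. Hence $[c]\leq[w]\leq[v_1]=[c]$.
\end{proof}

For $x\in A$, let
\[
 \widehat x=\diag(x,\ldots,x,0)\in M_{n+1}(A).
\]
The map $x\mapsto\widehat x$ is an isometric homomorphism, and
$[\widehat x]=n[x]$. Let $G_j$ be the group of invertible elements of
$M_{n+1}(B_j+\mathbb C1)\subseteq M_{n+1}(\widetilde A)$. For $w\in E$,
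consider the orbit
\[
 O(w)=\{g_1\widehat wg_2:g_1\in G_1,\ g_2\in G_2\}\subseteq M_{n+1}(E).
\]
All of its elements have class $n[w]$. The zero at the end of the diagonal is
there for the sake of the next lemma.

\begin{lemma}\label{lem:orbit}
If $w,w'\in E$ and $[w]\leq[w']$, then
$\overline{O(w)}\subseteq\overline{O(w')}$.
\end{lemma}

\begin{proof}
Let $\Pi\in M_{n+1}(\mathbb C)$ be the permutation matrix that moves each row
down one place and the last row to the top. For $r\in B_j$, the matrix
$\Pi\widehat r$ is strictly lower triangular. Thus
$\Pi^{-1}(\Pi\widehat r+\eps1)\in G_j$ for all $\eps>0$, and so
$\widehat r\in\overline{G_j}$. It follows that
\begin{equation}\label{eq:orbit}
 \widehat{rw's}=\widehat r\,\widehat{w'}\,\widehat s\in\overline{O(w')}
 \qquad(r\in B_1,\ s\in B_2).
\end{equation}

Given $\eta>0$, choose $m$ with $\|w-b_1^{1/m}wb_2^{1/m}\|<\eta$. By
Lemma~\ref{lem:order}, there are $r_0,s_0\in\widetilde A$ with
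$\|w-b_1^{1/m}r_0w's_0b_2^{1/m}\|<\eta$. For large $l$ we therefore have
$\|w-rw's\|<\eta$, where
\[
 r=b_1^{1/m}r_0b_1^{1/l}\in B_1,\qquad s=b_2^{1/l}s_0b_2^{1/m}\in B_2.
\]
By \eqref{eq:orbit}, $\widehat w\in\overline{O(w')}$. This closed set is
invariant under $G_1$ on the left and $G_2$ on the right, so it contains
$\overline{O(w)}$.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $a\in A_+$ satisfy $a\precsim b_1$ and $a\precsim b_2$. Then $[T]=n[a]$ for
some $T\in M_{n+1}(E)$.
\end{proposition}

\begin{proof}
Put $a_k=(a-1/k)_+$, and use Lemma~\ref{lem:cutdown} to choose $w_k\in E$ with
$[w_k]=[a_k]$. These classes increase with $k$, so the sets
$\overline{O(w_k)}$ increase by Lemma~\ref{lem:orbit}. Let $F$ be the closure
of their union. It is a nonempty closed subset of the Banach space
$M_{n+1}(E)$, and $[T]\leq n[a]$ for all $T\in F$.

For $m\geq1$, the set
\[
 \Omega_m=\bigl\{T\in F:\|\widehat a-RTS\|<1/m
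        \text{ for some }R,S\in M_{n+1}(\widetilde A)\bigr\}
\]
is open in $F$. If $k>m$ and $T\in O(w_k)$, then $[T]=[\widehat{a_k}]$ and
$\|\widehat a-\widehat{a_k}\|<1/m$, so $T\in\Omega_m$ by
Lemma~\ref{lem:order}. Thus $\Omega_m$ contains $\bigcup_{k>m}O(w_k)$, which is
dense in $F$ because the closures of the orbits increase. By Baire's theorem,
some $T$ belongs to every $\Omega_m$. For this $T$, Lemma~\ref{lem:order} gives
$n[a]=[\widehat a]\leq[T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hereditary}]
Let $a\precsim b\in M_q(A)_+$. Apply Proposition~\ref{prop:realize} in
$A\otimes\mathcal K$, with $b_1=b_2=b$ and $n=1$. Here
$E=\Her(b)\subseteq M_q(A)$, so the resulting $T$ lies in $M_{2q}(A)$, and
$a\sim T^*T$.
\end{proof}

\section{Approximate interpolation in the Cuntz semigroup}
\label{sec:interpolation}
For $X,Y\in M_m(A)$ and $n\geq1$, define the matrix
\[
 Z(X,Y)=\begin{pmatrix}
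 X&&&\\
 Y&X&&\\
 &Y&\ddots&\\
 &&\ddots&X\\
 &&&Y
 \end{pmatrix},
\]
which has $n+1$ block rows and $n$ block columns.

\begin{lemma}\label{lem:pencil}
We have $n[X]\leq[Z(X,Y)]$ and $n[Y]\leq[Z(X,Y)]$.
\end{lemma}

\begin{proof}
Let $t>0$. Multiplying the $i$th block row by $t^i$ and the $i$th block column
by $t^{-i}$, for every $i$, turns $Z(X,Y)$ into $Z(X,tY)$. Hence $Z(X,tY)$ and
$Z(tX,Y)=tZ(X,t^{-1}Y)$ both have the same class as $Z(X,Y)$. Letting $t\to0$,
we find that this class dominates $[Z(X,0)]=n[X]$ and $[Z(0,Y)]=n[Y]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interpolation}]
After replacing $A$ by a matrix algebra over $A$, we may write $x_i=[a_i]$ and
$y_j=[b_j]$ with $a_i,b_j\in A_+$. Let $E=\overline{b_1Ab_2}$.
Proposition~\ref{prop:realize} gives $T_1,T_2\in M_{n+1}(E)$ with
$[T_i]=nx_i$. Put $z=[Z(T_1,T_2)]$. Then $n^2x_i\leq z$ by
Lemma~\ref{lem:pencil}. The matrix $Z(T_1,T_2)$ has entries in $E$, with
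$(n+1)^2$ rows and $n(n+1)$ columns, so $z\leq(n+1)^2y_j$ by \eqref{eq:upper}.
\end{proof}

\section{The simplex of dimension functions}\label{sec:simplex}
Now let $A$ be unital. What remains is formal: we make the error in
Theorem~\ref{thm:interpolation} small by allowing rational coefficients, and
absorb it by passing to a strict order.

Let $V$ be the tensor product of the Grothendieck group of $W(A)$ with
$\mathbb Q$. Write $\bar x\in V$ for the image of $x\in W(A)$, and $u$ for the
image of $[1_A]$. Every element of $V$ has the form $(\bar y-\bar x)/N$, and
$\bar x=\bar y$ holds exactly when $lx+f=ly+f$ for some $l\geq1$ and
$f\in W(A)$. The set
\[
 P=\{(\bar y-\bar x)/N: x\leq y\text{ in }W(A),\ N\geq1\}
\]
is closed under sums and nonnegative rational multiples. We preorder $V$ by
writing $v\leq w$ when $w-v\in P$. Since $[a]\leq p[1_A]$ for $a\in M_p(A)_+$,
each element of $V$ lies below a positive integer multiple of $u$. Composition
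with $x\mapsto\bar x$ gives an affine homeomorphism
\begin{equation}\label{eq:states}
 \{\varphi\in\operatorname{Hom}(V,\mathbb R):
     \varphi(P)\subseteq[0,\infty),\ \varphi(u)=1\}\ \cong\ \DF(A).
\end{equation}

\begin{lemma}\label{lem:rational}
Let $v_1,v_2\leq w_1,w_2$ in $V$. For every rational $\eps>0$ there is $v\in V$
with $v_1,v_2\leq v\leq w_1+\eps u,\ w_2+\eps u$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:lift}
 \bar x\leq\bar y\quad\Longrightarrow\quad
 kx+c\leq ky+c\ \text{ for some }k\geq1\text{ and }c\in W(A).
\end{equation}
Indeed, if $\bar y-\bar x=(\overline{y'}-\overline{x'})/N$ with $x'\leq y'$,
then for suitable $l$ and $f$ we have
\[
 l(Ny+x')+f=l(Nx+y')+f\geq l(Nx+x')+f,
\]
and we take $k=lN$ and $c=lx'+f$. The inequality on the right of
\eqref{eq:lift} persists when $(k,c)$ is replaced by $(mk,mc+c')$, with
$m\geq1$ and $c'\in W(A)$. So finitely many such inequalities can be given the
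same $k$ and $c$.

The assertion of the lemma is unaffected if we multiply the four given elements
by a positive integer, or add one element of $V$ to all of them. We may
therefore assume that $v_i=\bar x_i$ and $w_j=\bar y_j$, and then, by
\eqref{eq:lift}, that $x_1,x_2\leq y_1,y_2$ in $W(A)$. Choose $p\geq1$ with
$w_1,w_2\leq pu$, and then $n\geq3p/\eps$. With $z$ as in
Theorem~\ref{thm:interpolation}, the element $v=\bar z/n^2$ satisfies
\[
 v_i\leq v\leq\Bigl(1+\frac1n\Bigr)^2w_j
    \leq w_j+\frac{3p}{n}\,u\leq w_j+\eps u. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Put
\[
 Q=\{0\}\cup\{v\in V:\eps u\leq v\text{ for some rational }\eps>0\}.
\]
This set is closed under addition. Since $\DF(A)$ is nonempty, there is a
homomorphism $\varphi$ as in \eqref{eq:states}. It is strictly positive on
$Q\setminus\{0\}$, so $Q\cap(-Q)=\{0\}$. Thus $(V,Q)$ is a nonzero partially
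ordered abelian group. For every rational $\eps>0$ we have
\[
 P+\eps u\subseteq Q\subseteq P.
\]
It follows that $u$ is an order unit for $(V,Q)$, and that a homomorphism
$V\to\mathbb R$ is nonnegative on $Q$ if and only if it is nonnegative on $P$.
By \eqref{eq:states}, the state space of $(V,Q,u)$ is $\DF(A)$.

By Theorem~\ref{thm:goodearl}, it suffices to show that $(V,Q)$ has
interpolation. Suppose that $w_j-v_i\in Q$ for all $i,j\in\{1,2\}$. If some
$v_i$ equals some $w_j$, then this element interpolates. Otherwise there is a
rational $\eps>0$ with $v_i+\eps u\leq w_j-2\eps u$ for all $i,j$. Applied to
these four elements, Lemma~\ref{lem:rational} gives $v\in V$ with
\[
 v_i+\eps u\leq v\leq w_j-\eps u\qquad(i,j\in\{1,2\}).
\]
Hence $v-v_i\in Q$ and $w_j-v\in Q$, as required.
\end{proof}

\section*{AI statement}
This paper, including its proofs, was written by an AI system. It has not been
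refereed.

\end{document}
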